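# A short proof that step kernels are forced by graphs of quadratic order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzesik, Král' and Pikhurko proved that every $q$-step kernel, $q\ge2$, is determined up to weak isomorphism by the densities of graphs with at most $4q^2-q$ vertices. We give a short, self-contained proof. After the usual reduction to step kernels, a single explicit integral detects an isomorphism. Changing one factor of the integrand lowers the bound to $(5q^2+q)/2$ for $q\ge3$.

## 1. Introduction

A *kernel* is a bounded symmetric measurable function $W:[0,1]^2\to\mathbb R$. A *graphon* is a kernel with values in $[0,1]$. All graphs are finite and simple. The *density* of a graph $H$ in $W$ is
$$t(H,W)=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\,dx .$$
Two kernels are *weakly isomorphic* if every graph has the same density in both. A kernel is a *$q$-step kernel* if $[0,1]$ has a partition into $q$ non-null measurable *parts* such that the kernel is constant on the product of any two parts, and $q$ is the least number with this property. We write $[q]=\{1,\dots,q\}$, and $|A|$ for the measure of $A\subseteq[0,1]$.

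**Previous results.** Constant graphons are determined by the densities of $K_2$ and $C_4$ (Chung, Graham and Wilson [1]). Lovász and Sós [4] showed that a $q$-step graphon is determined by the densities of graphs with at most $(10q)^q+q$ vertices. Lovász [3, Theorem 5.33] lowered this to $4(2q+3)^8$. Grzesik, Král' and Pikhurko [2, Theorems 1 and 10] obtained $4q^2-q$, for graphons and for kernels. I know of no later improvement of their bound or simplification of their proof.

Since $4q^2-2q+1\le 4q^2-q$, the following statement contains both versions of their theorem.

**Theorem 1.** *Let $q\ge2$, let $U$ be a $q$-step kernel, and let $U'$ be any kernel. If $t(H,U)=t(H,U')$ for every graph $H$ with at most $N=4q^2-2q+1$ vertices, then $U$ and $U'$ are weakly isomorphic.*

**What is new.** The main contribution is the proof, which rests on three changes to the approach of [2].

1. *One extra vertex suffices to read off the measure of any prescribed part* (formula (3) below). In [2], powers of these measures are produced by varying the sizes of $q$ groups of roots. That requires a uniquely colourable graph for every vector of group sizes, decomposed into matchings so that a normalising constant does not depend on the vector. The constructions differ for even and odd $q$ [2, Lemmas 3–5].
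2. *One power of a cycle replaces all those graphs.* By the first change, our groups can have the same fixed size, and no constant has to be tracked.
3. *We interpolate over the values of $U$ and $U'$ together.* This removes the separate stages that first compare the diagonal values, the off-diagonal values and the multisets of measures [2, Lemmas 6, 7 and 9].

Section 3 gives the improved bound stated in the abstract.

**What is borrowed.** The integral in Step 1 is due to Lovász [3, Proposition 14.44], in the form given in [2, Lemma 2]. Two further ideas come from [2]: taking products of differences along matchings of a uniquely colourable graph, and evaluating a polynomial on distinct edges between groups of roots. No result of these works is assumed below.

## 2. Proof of Theorem 1

We use the hypothesis only through the following observation.

> **(∗)** Take a polynomial in the quantities $W(x_u,x_v)$, $1\le u<v\le n$, of degree at most one in each of them. If $n\le N$, then its integral over $[0,1]^n$ is the same for $W=U$ and $W=U'$.

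Indeed, each monomial integrates to the density of a simple graph on $n$ vertices. The coefficients are arbitrary, so we may choose them knowing both $U$ and $U'$. When applying (∗), we read a product of integrals as one multiple integral, with a new variable for each factor.

Let $A_1,\dots,A_q$ be the parts of $U$, let $a_i=|A_i|$, and let $D_{ij}$ be the value of $U$ on $A_i\times A_j$. The rows of the symmetric matrix $D$ are distinct, since otherwise two parts could be merged.

### Step 1. The kernel $U'$ has at most $q$ parts

For tuples $f=(f_0,\dots,f_q)$ and $g=(g_0,\dots,g_q)$ of elements of $L^2[0,1]$, put
$$\Phi(f,g)=\prod_{0\le i<j\le q}\langle f_i-f_j,\;g_i-g_j\rangle^2 .$$
This function is continuous and nonnegative. Write $W_x=W(x,\cdot)$ and
$$I(W)=\int\Phi\big((W_{x_0},\dots,W_{x_q}),(W_{x'_0},\dots,W_{x'_q})\big)\,dx\,dx' .$$
Among any $q+1$ points, two lie in the same part of $U$, so $I(U)=0$. Each of the $q(q+1)$ inner products in $\Phi$, counted with multiplicity, adds one variable. Thus (∗) applies with $n=(q+1)(q+2)\le N$ and gives $I(U')=0$.

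Let $\mu$ be the distribution of $U'_x$ in the separable space $L^2[0,1]$, for uniformly random $x$. Suppose that the support of $\mu$ contains distinct points $f_0,\dots,f_q$. Then $\Phi(f,f)>0$, so $\Phi$ is positive on a neighbourhood of $(f,f)$. This neighbourhood has positive $\mu^{2q+2}$-measure, contradicting $I(U')=0$.

Hence $\mu$ is supported on points $f_1,\dots,f_r$ with $r\le q$, and the sets $B_i=\{x:U'_x=f_i\}$ partition $[0,1]$ up to a null set. For almost all $(x,y)\in B_i\times B_j$, symmetry gives $f_i(y)=U'(x,y)=f_j(x)$. So $U'$ is almost everywhere constant on $B_i\times B_j$. After a change on a null set, $U'$ is a step kernel with at most $q$ parts.

From now on $W$ denotes either $U$ or $U'$. We define three functions $G$, $E$ and $S$, using the same formulas for both kernels.

### Step 2. Placing many points in each part

Let $m$ be the even number in $\{q+1,q+2\}$. Let $V=\mathbb Z/qm\mathbb Z$. For $i\in[q]$, let $V_i$ consist of the $m$ elements of $V$ congruent to $i$ modulo $q$.

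Call $x\in[0,1]^V$ *periodic* if $W$ has exactly $q$ parts and they can be listed as $P_1,\dots,P_q$ so that $x_v\in P_i$ whenever $v\in V_i$. For periodic $x$, the symbols $P_1,\dots,P_q$ always refer to this list. Define
$$G(x)=\prod_{i=1}^{q}\prod_{d=1}^{q-1}\int_0^1\prod_{v\in V_i}\big(W(x_v,y)-W(x_{v+d},y)\big)\,dy. \tag{1}$$

**(a)** *If $G(x)\ne0$, then $x$ is periodic. If $W=U$ and $x$ is periodic, then $G(x)>0$.*

Suppose $G(x)\neq0$. Then $x_v$ and $x_{v+d}$ lie in different parts for all $v\in V$ and $d\in[q-1]$. So any $q$ consecutive points lie in $q$ different parts, and these are all the parts of $W$. Both $x_v$ and $x_{v+q}$ must therefore lie in the one part missed by $x_{v+1},\dots,x_{v+q-1}$. Thus $x$ is periodic.

If $W=U$ and $x$ is periodic, each integral in (1) equals $\sum_j a_j(D_{kj}-D_{lj})^m$ for some $k\ne l$. This is positive because $m$ is even and the rows of $D$ are distinct.

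### Step 3. Testing the values

For $i<j$, let $Z_{ij}$ be the set of all values that $U$ or $U'$ takes between two different parts. It has at most $q(q-1)\le m^2$ elements. Let $Z_{ii}$ be the set of all values that $U$ or $U'$ takes inside a part. It has at most $2q-1\le\binom{q+1}2\le\binom m2$ elements other than $D_{ii}$.

We can therefore assign to each triple $(i,j,c)$, with $i\le j$ and $c\in Z_{ij}\setminus\{D_{ij}\}$, its own two-element set $\{u,v\}$ with $u\in V_i$ and $v\in V_j$. Using the assigned pair in each factor, define
$$E(x)=\prod_{1\le i\le j\le q}\ \prod_{c\in Z_{ij}\setminus\{D_{ij}\}}\frac{W(x_u,x_v)-c}{D_{ij}-c}. \tag{2}$$

**(b)** *Let $x$ be periodic. Then $E(x)=1$ if $W$ equals $D_{ij}$ on $P_i\times P_j$ for all $i,j$, and $E(x)=0$ otherwise.*

Indeed, the value of $W$ on $P_i\times P_j$ lies in $Z_{ij}$. If it is $D_{ij}$, all factors belonging to $(i,j)$ equal $1$. Otherwise one of them is $0$.

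### Step 4. Testing the measures

Fix $i\in[q]$. For each $k\in[q]\setminus\{i\}$, choose a column $j_k$ with $D_{ij_k}\ne D_{kj_k}$ and an element $v_k\in V_{j_k}$. Since $m\ge q-1$, we can take the $v_k$ to be distinct. Define
$$M_i(x)=\int_0^1\prod_{k\ne i}\frac{W(x_{v_k},y)-D_{kj_k}}{D_{ij_k}-D_{kj_k}}\,dy. \tag{3}$$

Suppose that $x$ is periodic and $E(x)=1$. By (b), $W(x_{v_k},y)=D_{lj_k}$ for $y\in P_l$. If $l=i$, every factor in (3) is $1$. If $l\ne i$, the factor with $k=l$ is $0$. The integrand is thus the indicator function of $P_i$, and
$$M_i(x)=|P_i|. \tag{4}$$

Let $Z$ be the set of measures of the parts of $U$ and $U'$. It has at most $2q$ elements. Define
$$S(x)=\prod_{i=1}^{q-1}\ \prod_{c\in Z\setminus\{a_i\}}\frac{M_i(x)-c}{a_i-c}. \tag{5}$$

**(c)** *Let $x$ be periodic with $E(x)=1$. Then $S(x)=1$ if $|P_i|=a_i$ for all $i\in[q]$, and $S(x)=0$ otherwise.*

This follows from (4) by the argument for (b). The index $i=q$ needs no test because $\sum_i|P_i|=1=\sum_i a_i$.

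### Step 5. Conclusion

Consider
$$J(W)=\int_{[0,1]^V}G(x)E(x)S(x)\,dx .$$
The factor $E$ uses each pair of $x$-variables at most once. Each integral in $G$, and each occurrence of an $M_i$ in $S$, has its own variable $y$ and pairs it with each $x_v$ at most once. The total number of variables is at most
$$qm+q(q-1)+(q-1)(2q-1)\le 4q^2-2q+1=N .$$
So (∗) gives $J(U)=J(U')$.

For $W=U$, statements (a)–(c) show that the integrand is nonnegative. They also show that it is positive whenever $x_v\in A_i$ for all $i$ and all $v\in V_i$. Such $x$ form a set of positive measure, so $J(U)>0$.

Hence $J(U')>0$, and for $W=U'$ some $x$ satisfies $G(x)E(x)S(x)\ne0$. By (a), (b) and (c) in turn, $U'$ has exactly $q$ parts $P_1,\dots,P_q$, it equals $D_{ij}$ on $P_i\times P_j$, and $|P_i|=a_i$. Therefore, for every graph $H$,
$$t(H,U')=\sum_{\varphi:V(H)\to[q]}\ \prod_{v\in V(H)}a_{\varphi(v)}\prod_{uv\in E(H)}D_{\varphi(u)\varphi(v)}=t(H,U).\qquad\blacksquare$$

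## 3. A better constant

This section is not needed for Theorem 1. By (4), a polynomial of degree $d$ in the measures of the parts costs only $d$ vertices. A more economical polynomial in place of (5) therefore improves the bound.

**Theorem 2.** *Theorem 1 holds with $N=2q^2+q+\max\{q,\binom q2\}$. That is, $12$ vertices suffice for $q=2$, and $(5q^2+q)/2$ vertices suffice for $q\ge3$.*

*Proof.* Step 1 still applies, since $(q+1)(q+2)\le2q^2+2q\le N$. Keep $G$, $E$ and the $M_i$ as above. Let $a=(a_1,\dots,a_q)$, and let $b\in\mathbb R^q$ list the measures of the parts of $U'$, padded with zeros if necessary. We construct a polynomial $h$ of degree at most $\max\{q,\binom q2\}$ such that

* $h(a)=1$, and $h\ge0$ on all rearrangements of $a$;
* $h(z)=0$ for every rearrangement $z$ of $b$ with $z\neq a$.

If $b$ is not a rearrangement of $a$, there is $\tau\in\mathbb R$ for which $p(z)=\prod_i(\tau-z_i)$ satisfies $p(a)\ne p(b)$. As $p$ is symmetric, we can take
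$$h(z)=\frac{p(z)-p(b)}{p(a)-p(b)}.$$

If $b$ is a rearrangement of $a$, take
$$h(z)=\prod_{i<j,\ a_i\ne a_j}\frac{z_i-a_j}{a_i-a_j}.$$
Clearly $h(a)=1$. Let $z\ne a$ be a rearrangement of $a$, and let $i$ be the first index with $z_i\ne a_i$. Then $z_i=a_j$ for some $j>i$, so $h(z)=0$.

Now repeat Step 5 with $S=h(M_1,\dots,M_q)$. Each monomial of $h$ gives an integral with at most $qm+q(q-1)+\deg h\le N$ variables, so $J(U)=J(U')$. The first property of $h$ gives $J(U)>0$. Thus for $W=U'$ some $x$ satisfies $G(x)E(x)S(x)\ne0$. By (a) and (b), $x$ is periodic and $U'$ equals $D_{ij}$ on $P_i\times P_j$. By (4) and the second property of $h$, we have $|P_i|=a_i$ for all $i$. Hence $U$ and $U'$ are weakly isomorphic. $\blacksquare$

Grzesik, Král' and Pikhurko [2] show that the number of vertices must grow at least linearly in $q$, and ask whether $o(q^2)$ vertices suffice. We do not settle that question.
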